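\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cPfin}{\mathcal{P}^{\mathrm{fin}}}
\newcommand{\mi}{\mathfrak{i}}
\newcommand{\iqp}{\mathfrak{i}_{q,p}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dHT}{d_{\mathrm{HT}}}
\newcommand{\dW}{d_{\mathrm{W},\infty}}
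\newcommand{\filtf}[2]{[#1,#2;\bullet]}

\title{Stability of Metric Thickenings via Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-Vietoris--Rips and $p$-\v{C}ech metric thickenings of a metric space are sublevel sets of functions on its space of probability measures.
Adams, M\'emoli, Moy, and Wang proved that these filtrations, and more generally those defined by controlled invariants, are stable with respect to the Gromov--Hausdorff distance.
We give a short, self-contained proof of their theorem, with the same constant.
Call measures on two spaces related if they have a coupling concentrated on a suitable correspondence.
Related measures have nearby invariants, the measures related to a given one form a convex set, and a related measure can be chosen continuously.
Stability follows formally from these three facts.
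For the $p$-Vietoris--Rips and $p$-\v{C}ech thickenings the proof uses no Wasserstein distance, and it extends from totally bounded spaces to all bounded spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Persistent homology is useful in data analysis because a small change in the data has a small effect on the output.
For Vietoris--Rips and \v{C}ech simplicial complexes the reason is simple~\cite{CCGMO,CdSO}: any function of small distortion between two metric spaces induces simplicial maps between their complexes, after a small shift in scale.

The metric thickenings of Adamaszek, Adams, and Frick~\cite{AAF} replace these complexes by spaces of probability measures.
A thickening remembers the topology of the underlying metric space, so a discontinuous function no longer induces a continuous map, and the simplicial argument breaks down.
Two ways around this obstacle are known.

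The first is to compare thickenings with simplicial complexes.
Moy~\cite{Moy} showed that the two have the same persistence diagrams for totally bounded spaces.
Adams, Frick, and Virk~\cite{AFV} showed that they have the same homotopy groups for separable spaces, and Gillespie~\cite{Gillespie} that they are always weakly homotopy equivalent.
These results concern finitely supported measures subject to a condition on their supports.

The second, due to Adams, M\'emoli, Moy, and Wang~\cite{AMMW}, works directly in the space $\cP_X$ of all Radon probability measures on $X$.
Their main theorem says that every $L$-controlled invariant $\mi$ satisfies
\[
\dHT\big((\cP_X,\mi^X),(\cP_Y,\mi^Y)\big)\le 2L\,\dGH(X,Y)
\]
for totally bounded $X$ and $Y$, where the homotopy type distance $\dHT$ bounds the interleaving distance in every degree.
The $p$-diameter and the $p$-radius are examples, with $L=1$.
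We know of no other proof in this generality.
Their argument passes from $X$ to a net in $X$, then to a net in $Y$, and back again.
Its longest step expands this round trip as a double sum and estimates Wasserstein distances along a homotopy from the round trip to the identity.

We give a proof in which the round trip is never computed.
Place $X$ and $Y$ in a common metric space at Hausdorff distance less than $\eta$.
For $\alpha\in\cP_X$ and $\beta\in\cP_Y$, write $\alpha\sim\beta$ if some coupling of $\alpha$ and $\beta$ moves all mass by less than $\eta$.
We use three facts.
\begin{enumerate}
\item If $\alpha\sim\beta$, then $|\mi^X(\alpha)-\mi^Y(\beta)|\le 2L\eta$.
\item The measures related to a given measure form a convex set.
\item There are continuous maps $\Phi$ and $\Psi$ with $\alpha\sim\Phi(\alpha)$ and $\Psi(\beta)\sim\beta$.
\end{enumerate}
Both $\alpha$ and $\Psi\Phi(\alpha)$ are related to $\Phi(\alpha)$, and hence so is the whole segment between them.
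By the first fact, $\mi^X$ stays within $4L\eta$ of $\mi^X(\alpha)$ along this segment, which is what the theorem requires.

The second fact is immediate, and the third is a single formula.
The first is Minkowski's inequality in the case of the $p$-diameter and $p$-radius.
For a general controlled invariant we prove it by evaluating the invariant on the correspondence itself, metrized so that it nearly collapses onto $X$.

One axiom for controlled invariants is printed in~\cite{AMMW} for finite spaces only, although it is verified there for bounded spaces.
Taken literally, the printed axioms admit a trivial counterexample to the theorem.
We state the axiom for totally bounded spaces, and we show in Appendix~\ref{app:axiom} that this adds exactly the compatibility with nets that the original proof uses implicitly.

Several of our ingredients are borrowed.
Redistributing mass by a partition of unity and joining measures by linear homotopies both come from~\cite{AMMW}, and the latter already from~\cite{AAF}.
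Our partition of unity on $X$ is indexed by points of $Y$, as in the classical selection argument for convex-valued maps~\cite{Browder}; on Dirac measures, $\Phi$ is the usual nerve map (see for example~\cite{MP}).
The use of convexity is modeled on the contiguity argument of Chazal, de Silva, and Oudot~\cite{CdSO}.
M\'emoli~\cite{tripods} and Blumberg and Lesnick~\cite{BL} compare simplicial filtrations by pulling them back to a correspondence, and comparing $p$-diameters through a coupling is familiar from the Gromov--Wasserstein distance~\cite{GW}.
What we add is the coupling inequality for arbitrary controlled invariants, and the observation that it makes the rest of the proof formal.

\paragraph*{Organization.}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:invariants} recalls the filtrations under study.
Section~\ref{sec:basic} proves the coupling inequality, and Section~\ref{sec:stability} states and proves the stability theorem.
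Section~\ref{sec:conclusion} compares the two proofs.
The appendices treat the pushforward axiom, ambient filtrations, and spaces that are not totally bounded.
Numbered references to~\cite{AMMW} follow its arXiv version.

\section{Background}
\label{sec:background}

\paragraph{Metric spaces and the Gromov--Hausdorff distance.}
All metric spaces are non-empty.
A subset $U\subseteq X$ is an \emph{$\varepsilon$-net} if the open $\varepsilon$-balls about its points cover $X$, and $X$ is \emph{totally bounded} if it has a finite $\varepsilon$-net for every $\varepsilon>0$.
The distance $\dGH(X,Y)$ is the infimum of the Hausdorff distances $\dH(X,Y)$ over all isometric embeddings of $X$ and $Y$ into a common metric space~\cite[Section~7.3]{BBI}.

We write $\pi_X$ and $\pi_Y$ for the projections of $X\times Y$.
The \emph{distortion} of a relation $R\subseteq X\times Y$ is
\[
\dis(R):=\sup_{(x,y),(x',y')\in R}|d_X(x,x')-d_Y(y,y')|,
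\]
and the distortion of a function is that of its graph.

\paragraph{Probability measures and couplings.}
Let $\cP_X$ be the set of Radon probability measures on $X$, and let $\cPfin_X$ be the subset of finitely supported ones.
Both carry the weak topology.
Thus a map $z\mapsto\alpha_z$ into either space is continuous if and only if $z\mapsto\int\phi\,d\alpha_z$ is continuous for each bounded continuous $\phi\colon X\to\R$.
Since integration is linear in the measure, the linear homotopy between two continuous maps into either space is continuous.

The pushforward of $\alpha$ by $f$ is written $f_\sharp\alpha$.
For finitely supported measures it is defined for every function $f$, by $f_\sharp\sum_j a_j\delta_{x_j}=\sum_j a_j\delta_{f(x_j)}$.
A \emph{coupling} of $\alpha\in\cP_X$ and $\beta\in\cP_Y$ is a Borel probability measure on $X\times Y$ with marginals $\alpha$ and $\beta$.
When $X=Y$, the \emph{$\infty$-Wasserstein distance} $\dW^X(\alpha,\beta)$ is the infimum of $\|d_X\|_{L^\infty(\mu)}$ over all couplings $\mu$.
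We use nothing about it beyond this definition.

\paragraph{Interleavings and the homotopy type distance.}
Let $A$ be a topological space and let $a\colon A\to\R$ be any function, continuous or not.
We write $\filtf{A}{a}$ for the filtration of $A$ by the sets $\{a<r\}$, $r\in\R$.
Singular homology over a field turns it into a persistence module $H_k\circ\filtf{A}{a}$.
Two persistence modules $V$ and $W$ are \emph{$c$-interleaved} if there are natural maps $V(r)\to W(r+c)$ and $W(r)\to V(r+c)$ whose composites in both orders are the structure maps.
The infimum of such $c\ge0$ is $\di(V,W)$.

Following Frosini, Landi, and M\'emoli~\cite{FLM}, a \emph{$c$-map} from $(A,a)$ to $(B,b)$ is a continuous map $\Phi\colon A\to B$ with $b\circ\Phi\le a+c$.
The pairs are \emph{$c$-homotopy equivalent} if there are $c$-maps $\Phi\colon A\to B$ and $\Psi\colon B\to A$ such that $\Psi\Phi$ and $\Phi\Psi$ are homotopic to the identities through $2c$-maps.
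The infimum of such $c\ge0$ is $\dHT((A,a),(B,b))$.

\begin{lem}[\cite{FLM}]\label{lem:interleaving}
For every $k\ge0$ we have
$\di\big(H_k\circ\filtf{A}{a},H_k\circ\filtf{B}{b}\big)\le\dHT\big((A,a),(B,b)\big)$.
\end{lem}

\begin{proof}
A $c$-homotopy equivalence restricts to maps $\{a<r\}\to\{b<r+c\}$ and $\{b<r\}\to\{a<r+c\}$ that commute with inclusions.
The homotopies restrict as well, so the two composites are homotopic to the inclusions $\{a<r\}\subseteq\{a<r+2c\}$ and $\{b<r\}\subseteq\{b<r+2c\}$.
Applying $H_k$ gives a $c$-interleaving.
\end{proof}

\section{Relaxed metric thickenings and controlled invariants}
\label{sec:invariants}

The definitions in this section are due to~\cite{AMMW}.
Let $X$ be a bounded metric space, let $\alpha\in\cP_X$, and let $p,q\in[1,\infty]$.
The Fr\'echet function $F_{\alpha,q}(x):=\|d_X(x,\cdot)\|_{L^q(\alpha)}$ is $1$-Lipschitz in $x$.
Put
\[
\iqp^X(\alpha):=\|F_{\alpha,q}\|_{L^p(\alpha)},\qquad
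\diam_p^X(\alpha):=\mi_{p,p}^X(\alpha),\qquad
\rad_p^X(\alpha):=\inf_{x\in X}F_{\alpha,p}(x).
\]
For $p=\infty$, the last two quantities are the diameter and radius of the support of $\alpha$.
The \emph{$p$-Vietoris--Rips} and \emph{$p$-\v{C}ech filtrations} are
\[
\mathrm{VR}_p(X;\bullet):=\filtf{\cP_X}{\diam_p^X}
\qquad\text{and}\qquad
\check{\mathrm{C}}_p(X;\bullet):=\filtf{\cP_X}{\rad_p^X}.
\]
Their finitely supported variants have $\cPfin_X$ in place of $\cP_X$.

\begin{defn}[Controlled invariants]\label{def:controlled}
Let $L>0$.
An \emph{$L$-controlled invariant} $\mi$ assigns a function $\mi^X\colon\cP_X\to\R$ to every bounded metric space $X$, subject to two conditions.
\begin{enumerate}
\item[(C1)] If $f\colon X\to Y$ is a function between totally bounded spaces and $\alpha\in\cPfin_X$, then
\[\mi^Y(f_\sharp\alpha)\le\mi^X(\alpha)+L\,\dis(f).\]
\item[(C2)] If $\alpha,\alpha'\in\cP_X$, then
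\[|\mi^X(\alpha)-\mi^X(\alpha')|\le 2L\,\dW^X(\alpha,\alpha').\]
\end{enumerate}
\end{defn}

See Appendix~\ref{app:axiom} for the relation between (C1) and the wording of~\cite[Definition~3.12]{AMMW}.

\section{Basic properties of couplings}
\label{sec:basic}

\begin{defn}
Let $R\subseteq X\times Y$, let $\alpha\in\cP_X$, and let $\beta\in\cP_Y$.
We write $\alpha\sim_R\beta$ if some coupling of $\alpha$ and $\beta$ is concentrated on $R$.
\end{defn}

A convex combination of measures concentrated on $R$ is concentrated on $R$.
Hence, for $t\in[0,1]$,
\begin{equation}\label{eq:convex}
\alpha_0\sim_R\beta\ \text{ and }\ \alpha_1\sim_R\beta
\quad\Longrightarrow\quad
(1-t)\alpha_0+t\alpha_1\sim_R\beta,
\end{equation}
and likewise in the second variable.

We now show that related measures have nearby invariants.
Axiom (C1) does not apply directly, because a coupling can split an atom and a function cannot.
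We therefore pass through a space in which splitting an atom costs almost nothing.

\begin{lem}[Coupling inequality]\label{lem:coupling}
Let $\mi$ be an $L$-controlled invariant, let $X$ and $Y$ be totally bounded, and let $R\subseteq X\times Y$ satisfy $\pi_X(R)=X$.
If $\alpha\sim_R\beta$, then
\begin{equation}\label{eq:coupling}
\mi^Y(\beta)\le\mi^X(\alpha)+L\,\dis(R).
\end{equation}
\end{lem}

\begin{proof}
Let $\mu$ be a coupling concentrated on $R$, and let $\varepsilon>0$.
Suppose first that $\mu$ has finite support.
Give $R$ the metric
\[
d_R\big((x,y),(x',y')\big):=d_X(x,x')+\min\{d_Y(y,y'),\varepsilon\},
\]
which is totally bounded because $d_R\le d_X+d_Y$.
Choose any function $\sigma\colon X\to R$ with $\pi_X\sigma=\id_X$.
Then $\dis(\sigma)\le\varepsilon$, and $\pi_Y\colon R\to Y$ has distortion at most $\dis(R)+\varepsilon$.
The map $\sigma\pi_X$ takes $\mu$ to $\sigma_\sharp\alpha$ and moves each point of $R$ by at most $\varepsilon$, so $\dW^R(\mu,\sigma_\sharp\alpha)\le\varepsilon$.
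Applying (C1), (C2), and (C1) in turn gives
\begin{align*}
\mi^Y(\beta)&\le\mi^R(\mu)+L\,(\dis(R)+\varepsilon)\\
&\le\mi^R(\sigma_\sharp\alpha)+L\,(\dis(R)+3\varepsilon)\\
&\le\mi^X(\alpha)+L\,(\dis(R)+4\varepsilon).
\end{align*}
Letting $\varepsilon\to0$ proves~\eqref{eq:coupling} in this case.

For general $\mu$, order a finite $\varepsilon$-net of $(R,d_X+d_Y)$, and let $\rho$ be the Borel map sending each point of $X\times Y$ to its first nearest point in the net.
Then $\rho_\sharp\mu$ has finite support in $R$, so its marginals satisfy~\eqref{eq:coupling}.
The couplings $(\pi_X,\pi_X\rho)_\sharp\mu$ and $(\pi_Y,\pi_Y\rho)_\sharp\mu$ show that these marginals are within $\varepsilon$ of $\alpha$ and $\beta$ in $\dW$.
By (C2), inequality~\eqref{eq:coupling} holds for $\alpha$ and $\beta$ up to an error of $4L\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

For the invariants of greatest interest, the inequality can be seen directly.

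\begin{lem}\label{lem:examples}
Let $X$ and $Y$ be bounded, let $R\subseteq X\times Y$ satisfy $\pi_X(R)=X$, and let $\alpha\sim_R\beta$.
Then~\eqref{eq:coupling} holds with $L=1$ for $\iqp$ and for $\rad_q$, for all $p,q\in[1,\infty]$.
In particular, these invariants are $1$-controlled.
\end{lem}

\begin{proof}
Let $\mu$ be a coupling concentrated on $R$, and fix $(x,y)\in R$.
We have $d_Y(y,y')\le d_X(x,x')+\dis(R)$ for $\mu$-almost every $(x',y')$.
Minkowski's inequality in $L^q(\mu)$ gives
\[
F_{\beta,q}(y)\le F_{\alpha,q}(x)+\dis(R)\qquad\text{for all }(x,y)\in R.
\]
Taking norms in $L^p(\mu)$ proves the claim for $\iqp$.
Taking infima over $R$, and using $\pi_X(R)=X$, proves it for $\rad_q$.

Axiom (C1) is the case where $R$ is the graph of $f$.
Axiom (C2) follows from the case $R=\{(x,x')\mid d_X(x,x')\le s\}$ with $s>\dW^X(\alpha,\alpha')$, since this relation is symmetric and has distortion at most $2s$.
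\end{proof}

\section{Stability}
\label{sec:stability}

Throughout this section, $\cQ_X$ denotes either $\cP_X$ or $\cPfin_X$, and $\cQ_Y$ denotes either $\cP_Y$ or $\cPfin_Y$.
The two choices are independent.

\subsection{Statement of the stability theorem}

When the two choices agree, the following is~\cite[Theorem~1]{AMMW}.

\begin{thm}\label{thm:general}
Let $\mi$ be an $L$-controlled invariant, and let $X$ and $Y$ be totally bounded metric spaces.
For every integer $k\ge0$,
\[
\di\big(H_k\circ\filtf{\cQ_X}{\mi^X},H_k\circ\filtf{\cQ_Y}{\mi^Y}\big)
\le\dHT\big((\cQ_X,\mi^X),(\cQ_Y,\mi^Y)\big)
\le 2L\,\dGH(X,Y).
\]
\end{thm}

\subsection{Consequences of stability}

By Lemma~\ref{lem:examples}, the theorem specializes to~\cite[Corollary~5.2 and Theorem~2]{AMMW}.

\begin{thm}\label{thm:main}
For all $p,q\in[1,\infty]$, the conclusion of Theorem~\ref{thm:general} holds with $L=1$ for $\iqp$, $\diam_p$, and $\rad_p$.
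In particular, for totally bounded $X$ and $Y$,
\begin{align*}
\di\big(H_k\circ\mathrm{VR}_p(X;\bullet),H_k\circ\mathrm{VR}_p(Y;\bullet)\big)&\le2\,\dGH(X,Y),\\
\di\big(H_k\circ\check{\mathrm{C}}_p(X;\bullet),H_k\circ\check{\mathrm{C}}_p(Y;\bullet)\big)&\le2\,\dGH(X,Y),
\end{align*}
and the same bounds hold for the finitely supported variants.
\end{thm}

Taking $Y=X$ and making the two choices differently recovers~\cite[Corollary~5.3]{AMMW}.

\begin{cor}
If $\mi$ is controlled and $X$ is totally bounded, then $\dHT\big((\cP_X,\mi^X),(\cPfin_X,\mi^X)\big)=0$.
\end{cor}

\subsection{The proof of stability}

All of the topology is contained in the next proposition, which applies to arbitrary functions on spaces of measures.

\begin{prop}\label{prop:transfer}
Let $X$ and $Y$ be totally bounded subsets of a metric space $(M,d)$, let $\eta>\dH(X,Y)$, and let
\[R:=\{(x,y)\in X\times Y\mid d(x,y)<\eta\}.\]
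Suppose that $a\colon\cQ_X\to\R$ and $b\colon\cQ_Y\to\R$ satisfy $|a(\alpha)-b(\beta)|\le c$ whenever $\alpha\sim_R\beta$.
Then $(\cQ_X,a)$ and $(\cQ_Y,b)$ are $c$-homotopy equivalent.
\end{prop}

\begin{proof}
Let $V$ be a finite $\varepsilon$-net of $Y$, where $0<\varepsilon<\eta-\dH(X,Y)$.
The open $\eta$-balls about the points of $V$ cover $X$, so we may define a partition of unity $(\zeta_v)_{v\in V}$ on $X$ and a map $\Phi\colon\cQ_X\to\cQ_Y$ by
\[
\zeta_v(x):=\frac{\max\{\eta-d(x,v),0\}}{\sum_{w\in V}\max\{\eta-d(x,w),0\}},
\qquad
\Phi(\alpha):=\sum_{v\in V}\Big(\int_X\zeta_v\,d\alpha\Big)\,\delta_v.
\]
The map $\Phi$ is continuous because its finitely many coefficients are.
The measure $\sum_{v}(\zeta_v\alpha)\otimes\delta_v$ has marginals $\alpha$ and $\Phi(\alpha)$, and it is concentrated on $R$ because $\zeta_v(x)>0$ implies $(x,v)\in R$.
Thus $\alpha\sim_R\Phi(\alpha)$.
Exchanging $X$ and $Y$ gives a continuous map $\Psi\colon\cQ_Y\to\cQ_X$ with $\Psi(\beta)\sim_R\beta$.
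By hypothesis, $\Phi$ and $\Psi$ are $c$-maps.

Both $\alpha$ and $\Psi\Phi(\alpha)$ are related to $\Phi(\alpha)$.
By~\eqref{eq:convex}, so is $\alpha_t:=(1-t)\alpha+t\,\Psi\Phi(\alpha)\in\cQ_X$ for every $t\in[0,1]$.
Therefore
\[
a(\alpha_t)\le b(\Phi(\alpha))+c\le a(\alpha)+2c.
\]
So the linear homotopy from the identity to $\Psi\Phi$ passes through $2c$-maps.
By symmetry, the same holds for $\Phi\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first inequality is Lemma~\ref{lem:interleaving}.
For the second, let $\eta>\dGH(X,Y)$, and embed $X$ and $Y$ in a common metric space with $\dH(X,Y)<\eta$.
The relation $R$ of Proposition~\ref{prop:transfer} projects onto both $X$ and $Y$, and $\dis(R)\le2\eta$ by the triangle inequality.
Lemma~\ref{lem:coupling}, applied to $R$ and to its transpose, gives $|\mi^X(\alpha)-\mi^Y(\beta)|\le2L\eta$ whenever $\alpha\sim_R\beta$.
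By Proposition~\ref{prop:transfer}, the two pairs are $2L\eta$-homotopy equivalent.
Now let $\eta$ decrease to $\dGH(X,Y)$.
\end{proof}

\begin{remark}\label{rem:direct}
For Theorem~\ref{thm:main}, one may use Lemma~\ref{lem:examples} in place of Lemma~\ref{lem:coupling} in this proof.
Controlled invariants and Wasserstein distances then play no role.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

The proof has two independent parts.
Lemma~\ref{lem:coupling} is an estimate in which no map has to be continuous.
Proposition~\ref{prop:transfer} constructs continuous maps and homotopies without estimating any distance between measures.

Separating the two removes most of the machinery of~\cite{AMMW}.
The expansion and estimation of the round trip (Lemma~5.16 there) is replaced by the implication~\eqref{eq:convex}.
We need no maps between nets, no convexity inequality for Wasserstein distances (Lemma~4.2), no triangle inequality for them, and no metrization of the weak topology.
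The five lemmas that treat $\iqp$ and $\rad_p$ (Lemmas~4.1, 4.5, 4.6, 4.8, and~4.9) become the single Lemma~\ref{lem:examples}.
The ambient stability theorem, which has its own proof in~\cite{AMMW}, becomes a special case of Proposition~\ref{prop:transfer}.

Our maps shift the scale by a positive amount, even when $X=Y$.
They therefore do not settle the questions in~\cite[Section~9]{AMMW} about homotopy types at a fixed scale.

\appendix

\section{Appendices}

Nothing below is used in the proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.

\subsection{The pushforward axiom}
\label{app:axiom}

In~\cite[Definition~3.12]{AMMW}, condition (C1) is imposed only when $X$ and $Y$ are finite.
Nothing then ties the values of $\mi$ on infinite spaces to its values on finite ones.

\begin{example}
Let $\mi^X\equiv0$ for finite $X$ and $\mi^X\equiv1$ for infinite $X$.
This satisfies (C2), and it satisfies (C1) for finite spaces.
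Take $X=[0,1]$ and $Y=\{0,\frac1n,\dots,1\}$.
The degree-zero persistence modules are the interval modules on $(1,\infty)$ and $(0,\infty)$.
Their interleaving distance is $1$, while $\dGH(X,Y)\le\frac1{2n}$.
\end{example}

The proof in~\cite{AMMW} supplies the missing link implicitly, by using $\mi^X$ in place of $\mi^U$ on a finite net $U\subseteq X$.
What that argument needs is the following approximate version of this identification.
\begin{enumerate}
\item[(N)] For every totally bounded $X$ and every $\theta>0$, there is an $\varepsilon>0$ such that $|\mi^X-\mi^U|\le\theta$ on $\cP_U$ for every finite $\varepsilon$-net $U\subseteq X$.
\end{enumerate}
Definition~\ref{def:controlled} assumes exactly this much.

\begin{prop}
Condition \textup{(C1)} holds if and only if it holds for finite spaces and \textup{(N)} holds.
\end{prop}

\begin{proof}
Assume (C1), and let $U\subseteq X$ be a finite $\varepsilon$-net.
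The inclusion $U\to X$ has distortion $0$, and a nearest point map $X\to U$ fixes $U$ and has distortion at most $2\varepsilon$.
Hence $\mi^X\le\mi^U\le\mi^X+2L\varepsilon$ on $\cP_U$, which gives (N).

Conversely, let $f$ and $\alpha$ be as in (C1), and let $\theta>0$.
Choose a finite net $U\subseteq X$ containing the support of $\alpha$ and a finite net $V\subseteq Y$ containing $f(U)$, both fine enough for (N).
The finite case, applied to $f|_U\colon U\to V$, gives
\[
\mi^Y(f_\sharp\alpha)\le\mi^V(f_\sharp\alpha)+\theta\le\mi^U(\alpha)+L\,\dis(f)+\theta\le\mi^X(\alpha)+L\,\dis(f)+2\theta.
\]
Now let $\theta\to0$.
\end{proof}

\subsection{Ambient filtrations}

The next statement is the stability theorem of~\cite[Appendix~A.7]{AMMW}.

\begin{cor}
Let $X$ and $Y$ be totally bounded subsets of a metric space $M$.
Let $a$ be a real function on the boundedly supported measures in $\cP_M$ that is $C$-Lipschitz for $\dW^M$.
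Then $\dHT\big((\cQ_X,a),(\cQ_Y,a)\big)\le C\,\dH(X,Y)$.
\end{cor}

\begin{proof}
In Proposition~\ref{prop:transfer}, $\alpha\sim_R\beta$ implies $\dW^M(\alpha,\beta)\le\eta$.
So we may take $c=C\eta$ for any $\eta>\dH(X,Y)$.
\end{proof}

\subsection{Spaces that are not totally bounded}

\begin{thm}
Theorem~\ref{thm:main} holds for all bounded metric spaces $X$ and $Y$, provided that $(\cQ_X,\cQ_Y)$ is $(\cP_X,\cP_Y)$ or $(\cPfin_X,\cPfin_Y)$.
\end{thm}

\begin{proof}
In the proof described in Remark~\ref{rem:direct}, total boundedness serves only to construct $\Phi$ and $\Psi$.
Every indexed open cover of a metric space admits a subordinate locally finite partition of unity with the same index set~\cite[Theorems~41.4 and~41.7]{Munkres}.
Let $(\zeta_v)_{v\in Y}$ be one for the cover of $X$ by the sets $\{x\mid d(x,v)<\eta\}$, and define $\Phi$ as before with $V=Y$.

A Radon measure $\alpha$ is concentrated on a countable union of compact sets, and on each compact set all but finitely many $\zeta_v$ vanish.
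So $\Phi(\alpha)$ is a countable convex combination of Dirac measures, and hence Radon.
It has finite support if $\alpha$ does.
The same coupling as before shows that $\alpha\sim_R\Phi(\alpha)$.
Finally, for bounded continuous $\phi\colon Y\to\R$ we have
\[
\int_Y\phi\,d\Phi(\alpha)=\int_X\sum_{v\in Y}\phi(v)\,\zeta_v\;d\alpha.
\]
The integrand on the right is bounded, and it is continuous by local finiteness, so $\Phi$ is continuous.
The map $\Psi$ is constructed symmetrically, and the rest of the proof is unchanged.
\end{proof}

\end{document}
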